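\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\bp{{\mathbb P}}
\newcommand\bc{{\mathbb C}}
\newcommand\sco{{\mathcal O}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Gr{Gr}

\title{Interpolation of Varieties of Large Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many general points of $\bp^N$ lie on a projective transform of a
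given variety $X$ of dimension $n$. We determine this number to within two
points for every irreducible nondegenerate $X$ with $N+1\ge (n+1)^3$. Up to
that error, the only obstructions come from cones containing $X$, and the
answer can be read off from the secant varieties of $X$. We then show that
all Grassmannians, spinor varieties and Segre varieties pass through $N+n+2$
general points. It follows that all but finitely many Grassmannians
$\Gr(k,m)$ with $3\le k\le m-3$, and all Segre varieties with at least five
factors, satisfy weak interpolation. Our methods are the Gale transform,
collisions of points, and torus actions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Two points determine a line, and five points in the plane determine a conic.
In the nineteenth century these facts were extended to every $\bp^N$: a set of
$N+3$ general points lies on a rational normal curve. In 1922, Coble
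\cite{coble} went up one dimension and found a Veronese surface through $9$
general points of $\bp^5$.

In these examples, a variety of dimension $n$ in $\bp^N$ is moved by a
projective transformation onto $N+n+2$ general points. The number is no
accident. The group $\operatorname{PGL}_{N+1}$ has dimension $(N+1)^2-1$, each
point imposes $N-n$ conditions, and
\begin{equation}\label{eq:count}
\frac{(N+1)^2-1}{N-n}=N+n+2+\frac{(n+1)^2-1}{N-n}.
\end{equation}
So $N+n+2$ is the most one can hope for from \emph{any} variety of large
codimension. This paper is about how close a variety comes to it.

\subsection{Description of the problem}

Let $X\subsetneq\bp^N$ be an irreducible nondegenerate complex variety of
dimension $n$. Define $q(X)$ to be the largest $q$ such that $q$ general
points of $\bp^N$ lie on $gX$ for some $g\in\operatorname{PGL}_{N+1}$.

Following \cite{thesis}, a component $\mathcal H$ of the Hilbert scheme
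satisfies \textbf{weak interpolation} if its members pass through
$\lfloor \dim\mathcal H/(N-n)\rfloor$ general points. It satisfies
\textbf{interpolation} if they can also be made to meet a general linear space
that uses up the remaining parameters. A component containing $X$ contains all
its transforms, so its members pass through at least $q(X)$ general points.
For a rational homogeneous variety the transforms are dense in the component,
and computing $q(X)$ decides weak interpolation.

Two invariants of $X$ will control $q(X)$.
\begin{enumerate}
\item The \textbf{generic rank} $r(X)$ is the least $r$ for which the secant
variety $\sigma_r(X)$, the closure of the union of the spans of $r$ points of
$X$, is all of $\bp^N$.
\item Suppose a linear projection maps $X$ onto a variety
$X'\subsetneq\bp^{N'}$ of dimension $n'$. Then $X$ lies on the cone over $X'$,
and $X$ cannot pass through more points than this cone does. Counting
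parameters for the cones gives $q(X)\le B(X)$, where
\[
B(X):=\min\left\lfloor\frac{(N+1)(N'+1)-1}{N'-n'}\right\rfloor .
\]
The minimum runs over all such projections, including the identity.
\end{enumerate}

\subsection{Main results}

Our first theorem says that cones are the only obstruction, up to two points.
It makes no assumption on the singularities, degree or birational type of $X$.

\begin{theorem}\label{thm:main}
Let $X\subset\bp^N$ be irreducible and nondegenerate, of dimension $n\ge2$ and
generic rank $r$. If $N+1\ge(n+1)^3$, then
\[
N+\left\lfloor\frac{N+1}{r}\right\rfloor\ \le\ q(X)\ \le\ B(X)\ \le\
N+1+\left\lceil\frac{N+1}{r}\right\rceil .
\]
In particular, $B(X)-2\le q(X)\le B(X)$.
\end{theorem}

Some error term is necessary, since there are surfaces with $q(X)<B(X)$; see
Example~\ref{ex:scroll}. When $X$ has enough symmetry, no cone gets in the
way.

\begin{theorem}\label{thm:irreducible}
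Let $X\subset\bp^N$ be irreducible and nondegenerate, of dimension $n\ge 2$,
with $N+1\ge n^2(n+1)$. Suppose that the projective transformations preserving
$X$ preserve no nonempty proper linear subspace. Then
\[
N+n\le q(X)\le N+n+2 .
\]
\end{theorem}

This applies to every rational homogeneous variety and every abelian variety
embedded by a complete linear series of the stated size. For instance, it
applies to all full flag varieties of dimension $n\ge 11$ in all such
embeddings, because there $N+1\ge 2^n$.

Our next theorem reaches $N+n+2$ itself, with no hypothesis on $N$. A
\textbf{minuscule variety} is the closed orbit in $\bp V$, where $V$ is an
irreducible representation of a semisimple group whose weights form a single
Weyl group orbit. Examples are projective spaces, Grassmannians in the
Pl\"ucker embedding, spinor varieties, the Cayley plane and the Freudenthal
variety.

\begin{theorem}\label{thm:exact}
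Let $X\subsetneq\bp^N$ be a Segre product of one or more factors, each of
which is a minuscule variety or an irreducible nondegenerate curve. Let
$n=\dim X$. Then $q(X)\ge N+n+2$.
\end{theorem}

\begin{corollary}\label{cor:weak}
The following varieties satisfy weak interpolation, and the maximal number of
general points through which they pass is exactly $N+n+2$.
\begin{enumerate}
\item The Grassmannian $\Gr(k,m)$ of $k$-dimensional subspaces of $\bc^m$,
with $3\le k\le m/2$, provided that $m\ge46$ if $k=3$, $m\ge18$ if $k=4$, and
$m\ge14$ if $k\ge5$.
\item The spinor variety of $\operatorname{Spin}(2m)$, for $m\ge14$.
\item The Segre variety $\bp^{n_1}\times\dots\times\bp^{n_k}$, with all
$n_i\ge1$, if $k\ge5$, or $k=4$ and $\sum n_i\ge6$, or $k=3$ and
$\sum 1/n_i<1$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:abelian}
Let $g\ge3$ and $d_1\ge3$. A general polarized abelian variety of type
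$(d_1,\dots,d_g)$, embedded by its complete linear series, has
$q(X)=d_1\cdots d_g+g+1$. Letting the abelian variety vary in moduli does not
increase this number.
\end{corollary}

\begin{remark}
Landesman asked whether Grassmannians satisfy interpolation
\cite[Section 9.4]{thesis}. Corollary~\ref{cor:weak} settles the part of this
question that concerns points, except for $k=2$ and for $56$ pairs $(k,m)$
with $3\le k\le m/2$. We do not treat the additional linear space. He also
asked whether failures of interpolation are always explained by a larger
variety containing the given one \cite[Section 9.6]{thesis}.
Theorem~\ref{thm:main} is a statement of this kind for the transforms of an
arbitrary variety of large codimension. It is not exact: we do not decide the
last two points in general.
\end{remark}

\subsection{What was known}

For curves, the theory is well developed. Atanasov, Larson and Yang \cite{aly}
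treated nonspecial curves, and Larson and Vogt \cite{lv} found the number of
general points on a Brill--Noether curve of any degree and genus.

In higher dimension, the literature treats particular families of small
degree. Results on scrolls were obtained by Eisenbud and Popescu \cite{ep} and
by Coskun \cite{coskun}. Landesman \cite{thesis,minimal} proved interpolation
for all smooth varieties of minimal degree, and Landesman and Patel \cite{lp}
proved weak interpolation for del Pezzo surfaces. More recently, Shang
\cite{shang} proved interpolation for quadratic Veronese varieties of odd
dimension. We know of no earlier lower bound for arbitrary varieties that
gains more than a constant over the $N+2$ points supplied by a projective
frame.

We borrow the following ideas. The use of the Gale transform in interpolation
goes back to Coble \cite{coble} and was developed in \cite{ep,lp}. The
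reduction to a computation with tangent spaces is standard; see
\cite[Chapter 3]{thesis}. Lemma~\ref{lem:stationary} is a form of the
stationarity argument of \AA dlandsvik \cite{adlandsvik}. Its consequence for
irreducible group actions is due to Taveira Blomenhofer and Casarotti
\cite{bc}.

\subsection{Overview}

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:general}, we
prove the bound from cones and give a criterion for passing through points. In
Section~\ref{sec:secant}, we verify the criterion for points that collide in
small groups, and deduce Theorems~\ref{thm:main} and~\ref{thm:irreducible}. In
Section~\ref{sec:exact}, we verify it at torus fixed points, and deduce
Theorem~\ref{thm:exact} and its corollaries. Section~\ref{sec:questions} lists
open questions.

\section{Background and notation}\label{sec:background}

We work over $\bc$ and use the following notation throughout.
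\begin{itemize}
\item $\bp^N=\bp V$ is the space of lines in $V$, and $v:=\dim V=N+1$.
\item $X\subset \bp V$ is irreducible and nondegenerate. Its affine cone
$\hat X\subset V$ has dimension $a:=n+1$, and $X^\circ$ is the smooth locus of
$\hat X\setminus\{0\}$.
\item For $x\in X^\circ$, $T_x\subset V$ is the tangent space to $\hat X$ at
$x$. It has dimension $a$ and contains $x$.
\item Given a surjection $\pi\colon V\to V'\neq0$, we write $\hat X'$ for the
closure of $\pi(\hat X)$, and put $v':=\dim V'$ and $a':=\dim\hat X'$.
\item $D_j$ is the dimension of $T_{x_1}+\dots+T_{x_j}$ for general
$x_1,\dots,x_j\in X^\circ$. We put $D_0:=0$ and $d_j:=D_j-D_{j-1}$.
\end{itemize}
Terracini's lemma states that $D_j=\dim\sigma_j(X)+1$. Thus $r=r(X)$ is the
least integer with $D_r=v$.

\begin{lemma}\label{lem:general}
If $F\subset V^\vee$ is a subspace of dimension at most $s$, then no nonzero
element of $F$ vanishes at $s$ general points of $\hat X$.
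\end{lemma}

\begin{proof}
A nonzero linear form does not vanish at a general point of $\hat X$. So each
point lowers the dimension by one, until it reaches zero.
\end{proof}

\begin{lemma}\label{lem:concave}
We have $a=d_1\ge d_2\ge\dots\ge d_r>0$. In particular, $D_j/j$ is a
nonincreasing function of $j$.
\end{lemma}

\begin{proof}
The number $a-d_j$ is the dimension of the intersection of a general tangent
space with the sum of $j-1$ others, so it does not decrease with $j$. If
$d_j=0$, the sum of $j-1$ general tangent spaces contains a general point of
$\hat X$. It is then all of $V$, so $j>r$.
\end{proof}

We also use Rado's theorem on independent transversals, applied to a family in
which each member is repeated $s$ times.

\begin{theorem}[Rado \cite{rado}]\label{thm:rado}
Let $E_1,\dots,E_k$ be subspaces of a finite dimensional vector space. Suppose
$\dim\sum_{j\in J}E_j\ge s|J|$ for all $J\subset\{1,\dots,k\}$. Then one can
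choose $s$ vectors from each $E_j$ so that the $sk$ chosen vectors are
linearly independent.
\end{theorem}

\section{Interpolation of transforms in general}\label{sec:general}

\subsection{The bound from cones}

A family of dimension $\delta$ of $n$-dimensional subvarieties of $\bp^N$
passes through at most $\delta/(N-n)$ general points, since the incidence
correspondence for $q$ points has dimension $\delta+qn$. The same count
applies to cones.

\begin{lemma}\label{lem:cone}
If $\pi\colon V\to V'$ is a surjection with $a'<v'$, then
$q(X)(v'-a')\le vv'-1$. Hence $q(X)\le B(X)$.
\end{lemma}

\begin{proof}
Let $q=q(X)$ and consider
\[
\{([M],z_1,\dots,z_q)\in\bp\Hom(V,V')\times V^q:\ M\text{ is surjective, }
Mz_i\in\hat X'\text{ for all }i\}.
\]
This variety has dimension $vv'-1+q(v-v'+a')$. It dominates $V^q$, because if
all the $z_i$ lie on $g\hat X$ we can take $M=\pi g^{-1}$. So its dimension is
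at least $qv$.
\end{proof}

\subsection{A criterion for passing through points}

To show $q(X)\ge q$, it is enough to show that
\[
\Theta\colon\GL(V)\times(X^\circ)^q\to V^q,\qquad
(g,z_1,\dots,z_q)\mapsto(gz_1,\dots,gz_q)
\]
has surjective differential at one point. At $(1,z_1,\dots,z_q)$, this is
equivalent to surjectivity of
\begin{equation}\label{eq:eval}
\End(V)\to\bigoplus_i V/T_{z_i},\qquad A\mapsto(Az_i)_i .
\end{equation}
We now eliminate $A$. Suppose $x_1,\dots,x_v\in X^\circ$ form a basis of $V$,
with dual basis $f_1,\dots,f_v$, and let $p_1,\dots,p_s\in X^\circ$. Define
\[
y_i:=(f_i(p_1),\dots,f_i(p_s))\in\bc^s .
\]
Up to sign, the $y_i$ and the standard basis vectors $e_1,\dots,e_s$ of
$\bc^s$ form the Gale transform of these $v+s$ points.

\begin{proposition}\label{prop:criterion}
With this notation, suppose that
\begin{equation}\label{eq:span}
\sum_{i=1}^v y_i\otimes T_{x_i}+\sum_{\tau=1}^s e_\tau\otimes T_{p_\tau}
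=\bc^s\otimes V .
\end{equation}
Then $q(X)\ge v+s$.
\end{proposition}

\begin{proof}
We show that \eqref{eq:eval} is surjective. Let $b_1,\dots,b_v$ and
$c_1,\dots,c_s$ be vectors in $V$. For any choice of $u_i\in T_{x_i}$, there
is an $A$ with $Ax_i=b_i+u_i$ for all $i$. It satisfies
\[
Ap_\tau=\sum_i f_i(p_\tau)b_i+\sum_i f_i(p_\tau)u_i .
\]
By \eqref{eq:span}, we can choose the $u_i$ so that
$Ap_\tau\equiv c_\tau \pmod{T_{p_\tau}}$ for every $\tau$.
\end{proof}

\subsection{A first example: two projective spaces}

Sometimes \eqref{eq:eval} can be checked by inspection.

\begin{example}\label{ex:segre}
Let $X=\bp W\times\bp W'$, with $\dim W=m\ge2$ and $\dim W'=m'\ge2$. Choose
projective frames $u_0,\dots,u_m\in W$ and $u'_0,\dots,u'_{m'}\in W'$. The map
$\End(W)\to\bigoplus_i W/\bc u_i$ has only the scalars in its kernel, so it is
surjective by a dimension count. The same holds for $W'$. Since
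\[
V/T_{u\otimes u'}=(W/\bc u)\otimes(W'/\bc u'),
\]
the map \eqref{eq:eval} for the points $u_i\otimes u'_l$ is the tensor product
of these two surjections. Therefore $q(X)\ge(m+1)(m'+1)$. The transforms of
$X$ form a family of dimension $(m^2-1)(m'^2-1)$, and $X$ has codimension
$(m-1)(m'-1)$. So no parameters are left over, and $X$ satisfies
interpolation. The case $m=2$ is one of the base cases of the induction in
\cite[Chapter 7]{thesis}.
\end{example}

\section{Interpolation and secant varieties}\label{sec:secant}

\subsection{The lower bound}

The goal of this subsection is the following bound, which holds in every
codimension.

\begin{proposition}\label{prop:lower}
Let $X\subsetneq\bp^N$ be irreducible and nondegenerate, with generic rank
$r$. Then
\[
q(X)\ \ge\ N+\left\lfloor\frac{D_{r-1}}{r-1}\right\rfloor\ \ge\
N+\left\lfloor\frac{N+1}{r}\right\rfloor .
\]
In particular, if $X$ is not secant defective, then $q(X)\ge N+n+1$.
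\end{proposition}

\subsubsection*{Idea of proof}
The difficulty with \eqref{eq:span} is that the $y_i$ and the $T_{x_i}$ depend
on the same points, so they cannot be chosen independently. We let groups of
$s+1$ of the basis points collide. The tangent spaces in a group tend to a
single space $T$, while the $y_i$ in the group, once rescaled, still span
$\bc^s$. So each group contributes all of $\bc^s\otimes T$, and
\eqref{eq:span} reduces to a question about sums of tangent spaces.

\medskip

Put $k:=r-1\ge1$, $m:=\lfloor D_k/k\rfloor\ge1$ and $s:=m-1$.

\begin{proof}[Proof assuming Lemma~\ref{lem:independent}]
The second inequality holds because $D_k/k\ge D_r/r=v/r$, by
Lemma~\ref{lem:concave}. If $X$ is not secant defective, then $D_k=ka$, which
gives the last assertion. It remains to show $q(X)\ge v+s$. This is trivial if
$s=0$, so assume $s\ge1$.

Choose general $x_1,\dots,x_k\in X^\circ$. By Lemma~\ref{lem:independent},
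there are vectors $w_{j\sigma}\in T_{x_j}$, for $1\le j\le k$ and
$1\le\sigma\le s$, such that the $x_j$ and $w_{j\sigma}$ together are linearly
independent. Complete them to a basis $\mathcal B(0)$ of $V$ by adding points
$z_i\in X^\circ$.

Choose holomorphic arcs $x_{j\sigma}(t)=x_j+tw_{j\sigma}+O(t^2)$ in $X^\circ$,
and put
\[
w_{j\sigma}(t):=\frac{x_{j\sigma}(t)-x_j}{t},\qquad
w_{j\sigma}(0):=w_{j\sigma}.
\]
For small $t$, the vectors $x_j$, $w_{j\sigma}(t)$ and $z_i$ form a basis
$\mathcal B(t)$. Let $h_{j\sigma}(t)\in V^\vee$ be the element of the dual
basis corresponding to $w_{j\sigma}(t)$. It is holomorphic in $t$.

Now choose general $p_1,\dots,p_s\in X^\circ$, and put
\[
\eta_{j\sigma}(t):=\bigl(h_{j\sigma}(t)(p_1),\dots,h_{j\sigma}(t)(p_s)\bigr)
\in\bc^s .
\]
Generality of the $p_\tau$ gives two facts.
\begin{enumerate}
\item For each $j$, the vectors $\eta_{j1}(0),\dots,\eta_{js}(0)$ form a basis
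of $\bc^s$. This is Lemma~\ref{lem:general}, applied to the span of the
linearly independent forms $h_{j1}(0),\dots,h_{js}(0)$.
\item For each $\tau$, we have $T_{x_1}+\dots+T_{x_k}+T_{p_\tau}=V$, because
$k+1=r$.
\end{enumerate}
Consider the subspace
\[
L(t):=\sum_{j,\sigma}\eta_{j\sigma}(t)\otimes T_{x_{j\sigma}(t)}
+\sum_\tau e_\tau\otimes T_{p_\tau}\ \subset\ \bc^s\otimes V .
\]
By (1), $L(0)$ contains $\bc^s\otimes T_{x_j}$ for every $j$. By (2), it
follows that $L(0)=\bc^s\otimes V$. Since $L(t)$ is the image of a linear map
depending holomorphically on $t$, we get $L(t)=\bc^s\otimes V$ for all small
$t$.

Fix a small $t\ne0$. The points $x_j$, $x_{j\sigma}(t)$ and $z_i$ lie in
$X^\circ$ and form a basis of $V$. The element of the dual basis corresponding
to $x_{j\sigma}(t)$ is $t^{-1}h_{j\sigma}(t)$, so the corresponding Gale
vector is $t^{-1}\eta_{j\sigma}(t)$. Hence the left side of \eqref{eq:span}
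contains $L(t)$, and Proposition~\ref{prop:criterion} gives $q(X)\ge v+s$.
\end{proof}

To finish, we need the lemma assumed above.

\begin{lemma}\label{lem:independent}
For general $x_1,\dots,x_k\in X^\circ$, one can choose $s$ vectors in each
$T_{x_j}$ so that these vectors, together with $x_1,\dots,x_k$, are linearly
independent.
\end{lemma}

\begin{proof}
Since $v\ge D_k\ge mk\ge k$, the span $M$ of $x_1,\dots,x_k$ has dimension
$k$. Let $E_j$ be the image of $T_{x_j}$ in $V/M$, and let
$J\subset\{1,\dots,k\}$. Start with $\sum_{j\in J}T_{x_j}$ and add the general
points $x_l$, for $l\notin J$, one at a time. Each raises the dimension by one
until the sum is $V$. Therefore
\[
\dim\sum_{j\in J}E_j=\min\{v-k,\ D_{|J|}-|J|\}.
\]
We have $v-k\ge sk\ge s|J|$. By Lemma~\ref{lem:concave}, we also have
$D_{|J|}\ge m|J|$, so $D_{|J|}-|J|\ge s|J|$. Now apply
Theorem~\ref{thm:rado}, and lift the resulting vectors from $E_j$ to
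$T_{x_j}$.
\end{proof}

\subsection{Finding the cone}

Next we show that a large generic rank forces $X$ to have a projection of
small dimension and large span. The argument is that of \cite{adlandsvik,bc}.
We include it because we need the size of the projection.

\begin{lemma}\label{lem:stationary}
There is a subspace $W\subsetneq V$, preserved by every element of $\GL(V)$
that preserves $\hat X$, such that the projection $V\to V':=V/W$ satisfies
\[
r\le \frac{v'}{a'}+n .
\]
\end{lemma}

\begin{proof}
If $d_1>d_2>\dots>d_r$, then $r\le a\le v/a+n$, and we take $W=0$. Otherwise,
let $j<r$ be the largest index with $d_j=d_{j+1}$, and call this common value
$e$. Then $e=d_{j+1}>\dots>d_r\ge1$, so
\begin{equation}\label{eq:tail}
r\le (j+1)+(e-1)\le (j+1)+n .
\end{equation}

For general $x,x_1,\dots,x_j\in X^\circ$, consider
\[
S:=T_x\cap(T_{x_1}+\dots+T_{x_j}),
\]
which has dimension $a-d_{j+1}$. If we omit one summand $T_{x_i}$, we get a
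subspace of $S$ of dimension $a-d_j$, hence $S$ itself. So $S$, viewed as a
rational map to a Grassmannian, does not depend on any $x_i$. Write it as
$S_x$, and let $W$ be the span of the $S_x$ for general $x$. This subspace is
canonically attached to $\hat X$, so it has the required invariance.

A sum of $j-1$ general tangent spaces contains $S_x$ for general $x$, and
therefore contains $W$. This has two consequences. First, $T_x\cap W=S_x$, so
the image of $T_x$ in $V/W$ has dimension $e>0$. Thus $W\ne V$, and $a'=e$ by
generic smoothness. Second, for general $x_1,\dots,x_{j+1}$ and any $i$, the
sum $\sum_{l\ne i}T_{x_l}$ contains $W$ and meets $T_{x_i}$ in
$S_{x_i}\subset W$. So the images of the $j+1$ tangent spaces in $V/W$ form a
direct sum, and $v'\ge(j+1)e$. Combining this with \eqref{eq:tail} proves the
lemma.
\end{proof}

\subsection{Putting the bounds together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
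The first two inequalities are Proposition~\ref{prop:lower} and
Lemma~\ref{lem:cone}. For the third, let $\nu$ be the maximum of $v'/a'$ over
all surjections $V\to V'\neq0$. The identity map shows that
$\nu\ge v/a\ge a^2$, and Lemma~\ref{lem:stationary} shows that $r\le\nu+n$. A
projection attaining the maximum has $a'<v'$, so
\[
B(X)<\frac{vv'}{v'-a'}=v+\frac{v}{\nu-1}.
\]
Since $n\ge2$ and $v\ge a^3$, we have
\[
(\nu-1)(\nu+n)=\nu^2+(n-1)\nu-n\ \ge\ \nu^2\ \ge\ \frac{v^2}{a^2}\ \ge\ va .
\]
Therefore
\[
\frac{v}{\nu-1}=\frac{v}{\nu+n}+\frac{va}{(\nu-1)(\nu+n)}\le\frac vr+1 .
\]
So the integer $B(X)-v$ is less than $v/r+1$, and hence is at most
$\lceil v/r\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
By hypothesis, the subspace $W$ of Lemma~\ref{lem:stationary} is zero. Using
$v\ge n^2a$, we get
\[
r\le\frac va+n\le\frac va+\frac v{na}=\frac vn .
\]
So $q(X)\ge N+n$ by Proposition~\ref{prop:lower}. Since $n\ge2$, we also have
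$v\ge n^2a\ge a^2+a$. Hence the last term of \eqref{eq:count} is less than
$1$, and $q(X)\le N+n+2$.
\end{proof}

\begin{example}\label{ex:scroll}
Here is a surface with $q(X)<B(X)$. Let $X$ be the scroll associated to
$\sco_{\bp^1}(\alpha)\oplus\sco_{\bp^1}(\alpha-4)$, so that $v=2\alpha-2$, and
assume $v\ge12$.

A projection with $a'=3<v'$ gives a bound of at least $v+3$, and the identity
gives exactly $v+3$. A projection with $a'=2<v'$ has as its image a curve that
is not a line, so it contracts the rulings. It is then defined by sections of
a rank one subsheaf of the bundle, so $v'\le\alpha+1=v/2+2$, and again the
bound is at least $v+3$. If $a'=1$ then $v'=1$. Thus $B(X)=v+3$.

On the other hand, $X\cong\mathbb F_4$ has a $9$-dimensional automorphism
group, so its transforms form a family of dimension $v^2-10$. This is less
than $(v+3)(v-3)$, and therefore $q(X)\le v+2$.
\end{example}

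\section{Interpolation of Grassmannians and products}\label{sec:exact}

\subsection{The set-up}

When $s=a$, the first sum in \eqref{eq:span} consists of $v$ spaces of
dimension $a$ inside a space of dimension $av$. We will find examples in which
this sum is direct, and so is everything. In the definition and lemmas of this
section we allow $X=\bp V$.

\begin{definition}\label{def:frame}
A \textbf{good frame} for $X$ consists of points
$x_1,\dots,x_v,p_1,\dots,p_a\in X^\circ$ such that the $x_i$ form a basis of
$V$, and the only $A\in\End(V)$ with
\[
Ax_i\in T_{x_i}\ \text{ for all }i,\qquad Ap_\tau=0\ \text{ for all }\tau
\]
is $A=0$.
\end{definition}

Put $u_i=Ax_i$. The condition says that the map
\[
\bigoplus_i T_{x_i}\to\bc^a\otimes V,\qquad(u_i)\mapsto\sum_i y_i\otimes u_i
\]
is injective, or equivalently bijective. It is the nonvanishing of a
determinant, so it is an open condition on the points and their tangent
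spaces. By Proposition~\ref{prop:criterion}, a variety $X\subsetneq\bp^N$ with
a good frame has $q(X)\ge v+a=N+n+2$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}, assuming
Lemmas~\ref{lem:minuscule}, \ref{lem:curves} and~\ref{lem:product}]
Each factor has a good frame, by Lemma~\ref{lem:minuscule} or
Lemma~\ref{lem:curves}. By Lemma~\ref{lem:product} and induction, so does $X$.
\end{proof}

We now prove the three lemmas in turn.

\subsection{Minuscule varieties}

\begin{lemma}\label{lem:minuscule}
Every minuscule variety has a good frame.
\end{lemma}

\subsubsection*{Idea of proof}
Take the Grassmannian, with the basis of coordinate subspaces
$e_I=e_{i_1}\wedge\dots\wedge e_{i_k}$. The tangent space at $e_I$ is spanned
by the $e_J$ with $|I\setminus J|\le1$. So the conditions $Ae_I\in T_{e_I}$
say that each column of $A$ is supported on $a$ specified entries. The
relation between $I$ and $J$ is symmetric, so each \emph{row} of $A$ is also
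supported on $a$ specified entries. A row is a linear form, and $a$ general
points are enough to force it to vanish.

\begin{proof}
Fix a maximal torus, and let $x_1,\dots,x_v$ be a basis of weight vectors,
with dual basis $f_1,\dots,f_v$. The weights are conjugate to the highest
weight. So they have multiplicity one, every $x_i$ lies on $\hat X$, and the
normalizer of the torus permutes the lines $\bc x_i$ transitively.

Each $T_{x_i}$ is stable under the torus, so it is spanned by $a$ of the basis
vectors. Put
\[
I_l:=\{i: x_l\in T_{x_i}\}.
\]
Then $\sum_l|I_l|=va$. By transitivity, $|I_l|$ does not depend on $l$, so
$|I_l|=a$.

Let $F_l\subset V^\vee$ be the span of the $f_i$ with $i\in I_l$. By
Lemma~\ref{lem:general}, we can choose $p_1,\dots,p_a\in X^\circ$ so that, for
every $l$, no nonzero element of $F_l$ vanishes at all the $p_\tau$. Suppose
$A$ satisfies the conditions of Definition~\ref{def:frame}. If $i\notin I_l$,
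then $f_l$ vanishes on $T_{x_i}$, so $f_l(Ax_i)=0$. Thus $f_l\circ A\in F_l$.
This form vanishes at all the $p_\tau$, so it is zero. As this holds for every
$l$, we get $A=0$.
\end{proof}

\subsection{Curves}

\begin{lemma}\label{lem:curves}
Every irreducible nondegenerate curve in $\bp^N$ has a good frame.
\end{lemma}

\begin{proof}
The case $N=1$ is covered by Lemma~\ref{lem:minuscule}, so assume $N\ge2$.

First let $X$ be the rational normal curve, with
$V=\operatorname{Sym}^N\bc^2$. It passes through $v+2$ general points. By
generic smoothness and $\GL(V)$-equivariance of $\Theta$, the map
\eqref{eq:eval} is surjective for $v+2$ general points
$x_1,\dots,x_v,p_1,p_2$ of $X^\circ$. Its kernel has dimension
$v^2-(v+2)(v-2)=4$, so it equals the image of $\mathfrak{gl}_2$. An element of
$\mathfrak{gl}_2$ that annihilates $p_1=\ell_1^N$ and $p_2=\ell_2^N$
annihilates $\ell_1$ and $\ell_2$, and so is zero. Hence these points form a
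good frame.

Now let $X$ be arbitrary. The Wronskian of $X$ is nonzero at a general point.
So, in suitable coordinates, $X$ has a local parametrization
$\gamma(t)=(\gamma_0(t),\dots,\gamma_N(t))$ with
$\gamma_i(t)=t^i+O(t^{i+1})$. The arc
\[
t\mapsto\bigl(\gamma_0(\epsilon t),\ \epsilon^{-1}\gamma_1(\epsilon t),\ \dots,\
\epsilon^{-N}\gamma_N(\epsilon t)\bigr)
\]
lies on the cone over a projective transform of $X$. As $\epsilon\to0$, it
converges to $(1,t,\dots,t^N)$, together with its derivative. By openness,
this transform has a good frame for small $\epsilon\neq 0$, and hence so does
$X$.
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:product}
If $X_1\subset\bp V_1$ and $X_2\subset\bp V_2$ have good frames, then so does
the Segre product $X_1\times X_2\subset\bp(V_1\otimes V_2)$.
\end{lemma}

\begin{proof}
Let $(x_i;p_\tau)$ and $(x'_l;p'_\rho)$ be good frames for $X_1$ and $X_2$,
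with dual bases $f_i$ and $f'_l$. By openness, we may assume that
$f_i(p_1)\ne0$ and $f'_l(p'_1)\ne0$ for all $i$ and $l$. For the product, take
the basis $x_i\otimes x'_l$, together with the points
\[
p_\tau\otimes p'_1\quad\text{and}\quad p_1\otimes p'_\rho .
\]
The point $p_1\otimes p_1'$ occurs in both lists. So there are
$\dim X_1+\dim X_2+1$ of these points, as required.

Suppose $A$ satisfies the conditions of Definition~\ref{def:frame}. Then we
can write
\[
A(x_i\otimes x'_l)=u_{il}\otimes x'_l+x_i\otimes u'_{il},\qquad
u_{il}\in T_{x_i},\quad u'_{il}\in T_{x'_l}.
\]
Fix $l$, and apply $\mathrm{id}\otimes f'_l$ to the equation
$A(p_\tau\otimes p'_1)=0$. We obtain
\[
\sum_i f_i(p_\tau)\bigl(f'_l(p'_1)\,u_{il}+c_{il}\,x_i\bigr)=0,
\qquad\text{where }c_{il}:=\sum_{h}f'_{h}(p'_1)\,f'_l(u'_{ih}).
\]
The scalars $c_{il}$ do not depend on $\tau$. So the endomorphism of $V_1$
given by
\[
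x_i\mapsto f'_l(p'_1)\,u_{il}+c_{il}\,x_i\in T_{x_i}
\]
annihilates every $p_\tau$. It is zero, because the frame for $X_1$ is good.
Hence $u_{il}\in\bc x_i$ for all $i$ and $l$. By symmetry,
$u'_{il}\in\bc x'_l$.

Thus $A$ is diagonal in the basis $x_i\otimes x'_l$. It annihilates
$p_1\otimes p'_1$, all of whose coordinates are nonzero. Therefore $A=0$.
\end{proof}

\subsection{Counting parameters}

It remains to check when $N+n+2$ is the expected number of points.

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Each $X$ in the list is a linearly normal rational homogeneous variety. So
$H^1(X,\sco_X)=0$, and $H^1(X,T_X)=0$ by Bott's theorem \cite{bott}. The Euler
sequence and the normal sequence then show that
$\End(V)\to H^0(X,N_{X/\bp^N})$ is surjective. Hence the transforms of $X$
form an open subset of the Hilbert scheme. If $\gamma$ denotes the dimension
of the stabilizer of $\hat X$ in $\GL(V)$, the corresponding component has
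dimension
\[
v^2-\gamma=(v+a)(v-a)+a^2-\gamma .
\]
By Theorem~\ref{thm:exact}, its members pass through $v+a$ general points. So
it suffices to show that
\begin{equation}\label{eq:numerics}
v>a^2+a-\gamma .
\end{equation}

(1) Put $l=m-k$. Then $a=kl+1$ and $\gamma=m^2$, so \eqref{eq:numerics} reads
\[
\binom{k+l}{k}>(k^2-1)(l^2-1)+kl+1 .
\]
Replacing $l$ by $l+1$ multiplies the left side by $1+k/(l+1)$, and the right
side by at most $1+(2l+1)/(l^2-1)$. The first factor is at least the second
when $k\ge3$ and $l\ge4$. The inequality is symmetric in $k$ and $l$, so we
may likewise increase $k$ when $l\ge3$ and $k\ge4$. It is therefore enough to
check the following cases.
\[
\begin{array}{c|ccccc}
(k,l)&(3,43)&(4,14)&(5,9)&(6,8)&(7,7)\\ \hline
\text{left side}&15180&3060&2002&3003&3432\\
\text{right side}&14914&2982&1966&2254&2354
\end{array}
\]

(2) Here $v=2^{m-1}$, $a=\binom m2+1$ and $\gamma=m(2m-1)+1$. For $m=14$,
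\eqref{eq:numerics} reads $8192>8177$. For $m=15$, we have
$v=16384>11342=a^2+a$. From then on, $a^2+a$ less than doubles at each step.

(3) Let $s_j$ be the $j$th elementary symmetric function of $n_1,\dots,n_k$.
Then $v=\sum_{j\ge0} s_j$, $a=1+s_1$ and $\gamma=1+\sum n_i(n_i+2)$. So
$a^2-\gamma=2s_2$, and \eqref{eq:numerics} reads
\[
s_3+s_4+\dots+s_k-s_2>0 .
\]
For $k=3$, this says $\sum1/n_i<1$. For $k\ge4$, the left side is
nondecreasing in each $n_i$, because $s_2\ge s_1$ for any three or more
positive integers. It equals $1$ at $(1,1,1,3)$ and $3$ at $(1,1,2,2)$. At
$(1,\dots,1)$ it equals $2^k-k^2-1$, which is positive for $k\ge5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Here $v=d_1\cdots d_g\ge3^g$ and $a=g+1$. Polarized abelian varieties of the
given type have an irreducible moduli space of dimension $g(g+1)/2$, and their
polarizations are very ample by Lefschetz's theorem, since $d_1\ge3$; see
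\cite{bl}. Among them is a Segre product of elliptic normal curves of degrees
$d_1,\dots,d_g$. It has a good frame, by Lemmas~\ref{lem:curves}
and~\ref{lem:product}. By openness, so does the general member, and hence
$q(X)\ge v+a$.

The embedded abelian varieties of this type form a family of dimension at most
\[
v^2-1+\frac{g(g+1)}2=(v+a)(v-a)+a^2-1+\frac{g(g+1)}2 .
\]
For $g\ge3$ we have $a^2+a-1+g(g+1)/2<3^g\le v$. So this dimension is less
than $(v+a+1)(v-a)$, and the family does not pass through $v+a+1$ general
points.
\end{proof}

\section{Further questions}\label{sec:questions}

Example~\ref{ex:scroll} shows that the error in Theorem~\ref{thm:main} is not
always zero, but we have no example in which it is two.

\begin{question}
If $N$ is large compared with $n$, is $q(X)\ge B(X)-1$ for every $X$?
\end{question}

The proof of Lemma~\ref{lem:minuscule} needs a basis consisting of extremal
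weight vectors, which other representations do not have.

\begin{question}
Does every rational homogeneous variety have a good frame?
\end{question}

Finally, two parts of Landesman's question on Grassmannians remain open. For
$k=2$, and for the $56$ pairs with $3\le k\le m/2$ omitted from
Corollary~\ref{cor:weak}, the parameter count predicts more than $N+n+2$
points. In the other cases, there is still a linear space to meet.

\begin{question}
Do the omitted Grassmannians satisfy weak interpolation? For those in
Corollary~\ref{cor:weak}, do the transforms through $N+n+2$ general points
sweep out a variety of the expected dimension $n+(n+1)^2-m^2$?
\end{question}

\end{document}
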